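\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\x}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dof}{dof}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\title[Rigidity of random graphs by interpolation]
{High-dimensional rigidity of random graphs by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peled and Peleg determined the largest dimension in which $G(n,p)$ is rigid,
for $p=o(n^{-1/2})$. It equals the minimum degree below
$p_c=\frac{2}{1-\log 2}\cdot\frac{\log n}{n}$, and it is $(1/2+o(1))np$ above
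$p_c$. We give a short proof of both theorems. We deform $G(n,p)$ into a
complete graph by deleting vertices and adding edges, and we differentiate the
expected number of degrees of freedom along the way. Only two elementary facts
about the rigidity matrix are used. The argument needs no upper bound on $p$,
so it also proves the conjecture of Krivelevich, Lew and Michaeli that the
largest dimension is $(1+o(1))n(1-\sqrt{1-p})$ whenever $p=\omega(\log n/n)$.
\end{abstract}

\maketitle

\section{Introduction}

Place the vertices of a graph at generic points of $\R^d$, and regard its edges
as bars of fixed length. The graph is \emph{$d$-rigid} if every continuous
motion of this structure preserves all pairwise distances. By a theorem of
Asimow and Roth~\cite{AR}, this is a condition on the rank of the rigidity
matrix, which we recall in Subsection~\ref{sub:rig}.

Let $G\sim G(n,p)$ be the Erd\H{o}s--R\'enyi random graph, with $p=p(n)$. An
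event holds \emph{asymptotically almost surely} (a.a.s.) if its probability
tends to $1$ as $n\to\infty$. We are concerned with the largest $d<n$ for which
$G$ is $d$-rigid.

There are two evident obstructions. A $d$-rigid graph on $n>d$ vertices has
minimum degree $\delta(G)\ge d$, and it has at least $dn-\binom{d+1}2$ edges.
For $G(n,p)$, the second condition says that $d\le(1+o(1))\alpha n$, where
throughout the paper
\[
\alpha:=1-\sqrt{1-p}.
\]
Note that $p=\alpha(2-\alpha)$. Thus $p/2\le\alpha\le p$, and
$\alpha=(1/2+o(1))p$ when $p=o(1)$.

For fixed $d$, the minimum degree is a.a.s.\ the only obstruction. This was
shown by Jackson, Servatius and Servatius~\cite{JSS} for $d=2$, and by Lew,
Nevo, Peled and Raz~\cite{LNPR} in general. Krivelevich, Lew and
Michaeli~\cite{KLM1} conjectured that for $p=\omega(\log n/n)$ the number of
edges is asymptotically the only obstruction, that is, $G$ is a.a.s.\ $d$-rigid
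for $d\le(1-\eps)\alpha n$. Peled and Peleg~\cite{PP} proved this for
$p=o(n^{-1/2})$, and showed that one obstruction takes over from the other at
\[
p_c:=\frac{C_*\log n}{n},\qquad C_*:=\frac{2}{1-\log 2}.
\]
For larger $p$, the conjecture was established up to a constant factor by
Jord\'an, Liu and Vill\'anyi~\cite{JLV} ($p$ constant) and by Krivelevich, Lew
and Michaeli~\cite{KLM2} (all $p$).

We give a new and simpler proof of the two main theorems of~\cite{PP}.

\begin{maintheorem}\label{thm:delta}
Let $\eps>0$ be fixed and $G\sim G(n,p)$. If $p<(1-\eps)p_c$, then a.a.s.\ $G$
is $\delta(G)$-rigid. If $p>(1+\eps)p_c$ and $1-p=\omega(n^{-2})$, then
a.a.s.\ it is not.
\end{maintheorem}

\begin{maintheorem}\label{thm:edges}
Let $0<\eps<1$ be fixed, $p\ge p_c$ and $G\sim G(n,p)$. Then a.a.s.\ $G$ is
$d$-rigid for every $d\le(1-\eps)\alpha n$, and for no $d$ with
$(1+\eps)\alpha n\le d<n$.
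\end{maintheorem}

For $p=o(n^{-1/2})$ we have $\alpha n=(1/2+o(1))np$, and
Theorem~\ref{thm:edges} is the second theorem of~\cite{PP}. To our knowledge it
is new for larger $p$, where it settles the rest of the conjecture. For
instance, the largest dimension in which $G(n,1/2)$ is rigid is
$(1-1/\sqrt2+o(1))n\approx0.293n$, while the lower bound in~\cite{JLV} is
$(7/32-o(1))n$.

The negative halves of the two theorems come from counting edges. Both positive
halves are cases of one statement.

\begin{maintheorem}\label{thm:main}
Let $0<\eps<1$ be fixed, let $p=p(n)$ be arbitrary, and let $G\sim G(n,p)$.
Then a.a.s.\ $G$ is $d$-rigid for every
$d\le\min\{\delta(G),(1-\eps)\alpha n\}$.
\end{maintheorem}

The proof in~\cite{PP} studies the closure of $G$ in the rigidity matroid. It
shows that the closure is dense in exponentially many contractions of the
matroid, and extracts cliques from it by two lemmas of Vill\'anyi~\cite{Vil}.
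It then merges these cliques along matchings, using a Henneberg construction,
and finally absorbs the remaining vertices by expansion.

Our proof needs no closures, contractions or cliques. We shrink the vertex set
and raise the edge probability together, until the graph is complete. Call an
edge a \emph{bridge} if deleting it lowers the rank. Adding edges removes
degrees of freedom at a rate given by the number of bridges. Deleting a vertex
that lies in a circuit creates at least one degree of freedom for each bridge
at that vertex. A bridge has two endpoints, so the second effect outweighs the
first. Hence the expected number of degrees of freedom can only grow during the
deformation, up to an error from the vertices that lie in no circuit. It ends
at zero, so it starts near zero.

For $p=\omega(\log n/n)$, a single Chernoff bound controls the error, and the
whole proof is Subsections~\ref{sub:inter} and~\ref{sub:dense}. For
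$p=O(\log n/n)$, we need in addition one first moment estimate.

Several ingredients have precedents. Comparing the effect of a new variable
with that of new constraints is the idea of the Aizenman--Sims--Starr
scheme~\cite{ASS}, which was applied to the rank of sparse random matrices
in~\cite{CEGHR}. Integrating the density of bridges is familiar from the area
theorem of coding theory; see~\cite{MMU}. Lower bounds on the rank contributed
by one vertex drive the arguments of~\cite{Vil,JJV}. Our first moment estimate
treats isolated vertices of a set separately, as does the expansion step
of~\cite{PP}. For fixed $d$ and $p=c/n$, Peled~\cite{Pel} found the asymptotic
rank by a different method, based on local weak limits.

\subsection{Global rigidity}
A graph is \emph{globally $d$-rigid} if the edge lengths of a generic placement
in $\R^d$ determine that placement up to isometry. Jord\'an~\cite{Jor} showed
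that $(d+1)$-rigid graphs are globally $d$-rigid. As in~\cite{PP}, this turns
Theorem~\ref{thm:main} into a statement on global rigidity: a.a.s.\ $G$ is
globally $d$-rigid whenever $2\le d+1\le\min\{\delta(G),(1-\eps)\alpha n\}$.

\medskip

Section~\ref{sec:prel} collects standard facts, Section~\ref{sec:proofs}
contains the proofs, and Section~\ref{sec:open} lists some remarks and
questions.

\section{Preliminaries}\label{sec:prel}

\subsection{The rigidity matrix}\label{sub:rig}
Fix $d\ge1$ and a generic map $\x:[n]\to\R^d$. All our graphs have their
vertices in $[n]$. The rigidity matrix of a graph $H$ has $d$ columns for each
vertex and one row for each edge. The row of $uv$ contains $\x(u)-\x(v)$ in the
columns of $u$, contains $\x(v)-\x(u)$ in the columns of $v$, and is zero
elsewhere. Let $r(H)$ be the rank of this matrix. We use two standard
facts~\cite{AR,GSS}.
\begin{enumerate}[(R1)]
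\item A complete graph on $m$ vertices has rank $\binom m2$ if $m\le d$, and
rank $dm-\binom{d+1}2$ if $m\ge d$.
\item $r(H)\ge r(H-v)+\min\{d,\deg_H(v)\}$ for every vertex $v$ of $H$.
\end{enumerate}
Fact (R2) is seen in the columns of $v$, since any $d$ or fewer of the vectors
$\x(v)-\x(u)$ are linearly independent.

The number of \emph{degrees of freedom} of $H$ is
\[
\dof(H):=r(K_{V(H)})-r(H)\ge0,
\]
and $H$ is $d$-rigid if and only if $\dof(H)=0$. By convention, every graph is
$0$-rigid.

A \emph{circuit} is a minimal set of edges whose rows are linearly dependent.
An edge $e$ of $H$ is a \emph{bridge} if $r(H-e)=r(H)-1$, or equivalently, if
it lies in no circuit of $H$. Deleting $j$ bridges lowers the rank by $j$.

\subsection{Chernoff bounds}
Let $I(x):=1-x+x\log x$. This function decreases continuously on $[0,1]$ from
$I(0)=1$ to $I(1)=0$, and $I(1/2)=1/C_*$. A binomial random variable $Y$
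satisfies, for $0\le x\le1$,
\begin{gather}
\P(Y\le x\,\E Y)\le e^{-I(x)\E Y}\le e^{-(1-x)^2\E Y/2},\label{eq:cher}\\
\P(|Y-\E Y|\ge x\,\E Y)\le 2e^{-x^2\E Y/3}.\label{eq:cher2}
\end{gather}
Also $\P(Y\ge t)\le(e\,\E Y/t)^t$ for $t\ge\E Y$. See~\cite[Section 2.1]{JLR}.

\subsection{The minimum degree}
The following estimates are classical~\cite[Chapter 3]{Bol}.

\begin{claim}\label{clm:deg}
Let $G\sim G(n,p)$ and $k=np>0$, and fix $\eta>0$.
\begin{enumerate}[(i)]
\item If $x\in(0,1)$ is fixed and $kI(x)\ge(1+\eta)\log n$, then a.a.s.\
$\delta(G)>xk$.
\item If $k=O(\log n)$, $x=x(n)\in(0,1]$ and $kI(x)\le(1-\eta)\log n$, then
a.a.s.\ $\delta(G)<xk$.
\end{enumerate}
\end{claim}

\begin{proof}
Part (i) follows from \eqref{eq:cher} and a union bound. For (ii), let $j\ge0$
be the largest integer below $xk$. By Stirling's formula and the uniform
continuity of $I$, a given vertex has degree $j$ with probability
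\[
(1+o(1))e^{-k}k^j/j!=n^{o(1)}e^{-kI(j/k)}=n^{o(1)}e^{-kI(x)}.
\]
So the number $Z$ of vertices of degree at most $j$ has $\E Z\to\infty$.
Ignoring the pair $uv$ makes the events $\deg(u)\le j$ and $\deg(v)\le j$
independent, and enlarges each probability by a factor of at most $1/(1-p)$.
Hence $\E Z^2\le\E Z+(1+o(1))(\E Z)^2$, and a.a.s.\ $Z>0$ by Chebyshev's
inequality.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Deleting vertices and adding edges}\label{sub:inter}
Let $b(H)$ be the number of bridges of $H$. Let $S(H)$ be the set of vertices
all of whose edges are bridges, isolated vertices included.

\begin{lemma}\label{lem:local}
Every graph $H$ satisfies
\[
\sum_{v\in V(H)}\big(\dof(H)-\dof(H-v)\big)\le d\,|S(H)|-2b(H).
\]
\end{lemma}

\begin{proof}
Fix a vertex $v$. Let $b_v$ be the number of bridges at $v$, and let $H'$ be
obtained by deleting them. Then $r(H)=r(H')+b_v\ge r(H-v)+b_v$.

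Suppose that $v\notin S(H)$. Then $v$ lies in a circuit, and this circuit is
contained in $H'$. It has more than $d$ edges at $v$, since otherwise it would
be independent by (R2). Applying (R2) to $H'$, we get $r(H)\ge r(H-v)+b_v+d$.

By (R1), the complete graphs on $V(H)$ and on $V(H)\setminus\{v\}$ differ in
rank by at most $d$. So in both cases
$\dof(H)-\dof(H-v)\le d\cdot\mathbf 1_{v\in S(H)}-b_v$. Now sum over $v$.
\end{proof}

For $S\subseteq V(H)$, let $e^+(S)$ be the number of edges with at least one
endpoint in $S$. For $\mu>0$, define the \emph{deficiency}
\[
\df_\mu(H):=\max_{S\subseteq V(H)}\big(d\,|S|-\mu\,e^+(S)\big).
\]
Since $e^+(S)\ge\frac12\sum_{v\in S}\deg(v)$, we have
\begin{equation}\label{eq:crude}
\df_\mu(H)\le d\cdot|\{v:\deg_H(v)<2d/\mu\}|.
\end{equation}

Let $H(q,s)$ be the random graph obtained from $G(n,s)$ by keeping each vertex
independently with probability $q$. Given that a vertex is kept, its degree has
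distribution $\Bin(n-1,qs)$.

\begin{lemma}\label{lem:inter}
Let $0<a\le1$, and let $s:[a,1]\to(0,1]$ be continuously differentiable, with
$s(a)=1$ and $s(1)=p$. Suppose that $\mu(q):=2+qs'(q)/s(q)$ is positive. Then
$G\sim G(n,p)$ satisfies
\[
\E\dof(G)\le\int_a^1\E\df_{\mu(q)}\big(H(q,s(q))\big)\,\frac{\mathrm dq}{q}.
\]
\end{lemma}

\begin{proof}
Write $H=H(q,s)$, and consider the polynomial $\Phi(q,s):=\E\dof(H)$. The
expectation is affine in the probability of each single vertex and of each
single edge. Differentiating one coordinate at a time (the Margulis--Russo
formula) and using Lemma~\ref{lem:local}, we obtain
\begin{align*}
q\,\partial_q\Phi&=\E\sum_{v\in V(H)}\big(\dof(H)-\dof(H-v)\big)
 \le\E\big[d\,|S(H)|-2b(H)\big],\\
s\,\partial_s\Phi&=\E\sum_{e\in E(H)}\big(\dof(H)-\dof(H-e)\big)=-\E\,b(H).
\end{align*}
Every edge that meets $S(H)$ is a bridge, so $b(H)\ge e^+(S(H))$. The chain
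rule now gives
\[
q\,\frac{\mathrm d}{\mathrm dq}\Phi(q,s(q))
\le\E\big[d\,|S(H)|-\mu(q)\,b(H)\big]\le\E\df_{\mu(q)}(H).
\]
Divide by $q$ and integrate. We have $\Phi(1,p)=\E\dof(G)$, and $\Phi(a,1)=0$
because $H(a,1)$ is a complete graph.
\end{proof}

\subsection{Above the logarithmic range}\label{sub:dense}
We first follow the curve on which the dimension allowed by the edge count,
$nq(1-\sqrt{1-s})$, stays constant.

\begin{lemma}\label{lem:dense}
Let $0<\eps<1$ and $1\le d\le(1-\eps)\alpha(n-1)$. Then $G\sim G(n,p)$
satisfies
\[
\P(G\text{ is not $d$-rigid})\le\E\dof(G)\le dn\,e^{-\eps^2\alpha(n-1)/2}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:inter} with $s(q)=1-(1-\alpha/q)^2$ on $[\alpha,1]$. Here
$q^2s=2\alpha q-\alpha^2$, so $\mu=2\alpha/(qs)$ and $qs\ge\alpha$. Therefore
\[
2d/\mu=d\,qs/\alpha\le(1-\eps)(n-1)qs.
\]
By \eqref{eq:crude} and \eqref{eq:cher},
$\E\df_\mu(H(q,s))\le d\cdot nq\cdot e^{-\eps^2\alpha(n-1)/2}$, and the lemma
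follows by integrating.
\end{proof}

\subsection{The logarithmic range}\label{sub:sparse}
When $np=O(\log n)$, some vertices may have degree below $2d$, or even below
$d$, and \eqref{eq:crude} alone is too weak. We show that the integral in
Lemma~\ref{lem:inter} is still almost entirely accounted for by
\[
L(H):=\sum_{v\in V(H)}\max\{d-\deg_H(v),\,0\},
\]
which counts the degrees of freedom caused by vertices of low degree.

\begin{lemma}\label{lem:sparse}
Fix $0<\eps<1/2$ and $C>0$, and put $\gamma=\eps^2/2$. Suppose that
$k=np\le C\log n$, and that
\[
1\le d\le(1/2-\eps)k,\qquad kI(d/k)\ge\tfrac23\log n.
\]
Then $G\sim G(n,p)$ satisfies
\[
\P\big(\delta(G)\ge d\text{ and $G$ is not $d$-rigid}\big)\le n^{-\gamma+o(1)},
\]
where the $o(1)$ term depends only on $\eps$ and $C$.
\end{lemma}

\begin{proof}
Note that $k\ge\frac23\log n$, since $I\le1$. We apply Lemma~\ref{lem:inter}
with $s(q)=p/q$ on $[p,1]$, so that $\mu=1$. Write $G_q=H(q,p/q)$. For every
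$q$, a vertex of $G_q$ has degree distribution $\Bin(n-1,p)$. In particular
$\E L(G_q)=q\,\E L(G)$.

\smallskip\noindent\emph{Small $q$.}
By \eqref{eq:cher}, a vertex has degree below $2d$ with probability at most
$e^{-(2-o(1))\eps^2k}\le n^{-2\gamma}$. Hence \eqref{eq:crude} gives
\begin{equation}\label{eq:smallq}
\E\df_1(G_q)\le dq\,n^{1-2\gamma}.
\end{equation}
We use this bound for $q\le n^{\gamma-1}$.

\smallskip\noindent\emph{Large $q$.}
Let $q\ge n^{\gamma-1}$. Call a vertex set $T$ \emph{bad} if $|T|\ge2$, the
graph $G_q[T]$ is connected, and $e^+(T)<d|T|$. Let $X$ be the total size of
all bad sets. The quantity $d|S|-e^+(S)$ is additive over the components of
$G_q[S]$, and a component $\{v\}$ contributes $d-\deg(v)$. Therefore
\[
\df_1(G_q)\le L(G_q)+dX.
\]

Let $m$ be the number of vertices of $G_q$. By \eqref{eq:cher2}, the event
$|m-nq|>(nq)^{2/3}$ has probability $n^{-\omega(1)}$, and on this event we use
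$\df_1(G_q)\le dn$. Now condition on any other value of $m$. Then $G_q$ is a
copy of $G(m,s)$, where $m\to\infty$ and $ms=(1+o(1))k$.

Fix a set $T$ of size $t\ge2$ and a spanning tree on $T$. There are
$t(m-t)+\binom{t-1}2\ge t(m-3)/2$ further pairs that meet $T$. Let $\pi_t$ be
the probability that fewer than $dt$ of them are edges. The expected number of
these edges is at least $(1/2-o(1))tk$ for every $t$, and it is $(1+o(1))tk$
for bounded $t$. So the two bounds in \eqref{eq:cher} give
\begin{align*}
\pi_t&\le e^{-(1-o(1))\eps^2tk}\le n^{-\gamma t}&&\text{for all }t,\\
\pi_t&\le e^{-tkI(d/k)+o(k)}\le n^{-2t/3+o(1)}&&\text{for }t\le2/\gamma.
\end{align*}
By Cayley's formula, and since $ems\le3k$ and $1/s\le n$,
\[
\E[X\mid m]\le\sum_{t=2}^m t\binom mt t^{t-2}s^{t-1}\pi_t
\le n\sum_{t=2}^m(3k)^t\pi_t\le n^{-1/3+o(1)}.
\]
In the last step, each of the terms with $t\le2/\gamma$ contributes at most
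$n^{-1/3+o(1)}$, and the others together contribute at most $n^{-1+o(1)}$. We
conclude that
\begin{equation}\label{eq:largeq}
\E\df_1(G_q)\le q\,\E L(G)+n^{-1/3+o(1)}.
\end{equation}

\smallskip\noindent\emph{Conclusion.}
Substitute \eqref{eq:smallq} and \eqref{eq:largeq} in Lemma~\ref{lem:inter}.
Since $d=O(\log n)$ and $\gamma<1/3$, we get
\begin{equation}\label{eq:excess}
\E\big[\dof(G)-L(G)\big]\le dn^{-\gamma}+n^{-1/3+o(1)}\log n
\le n^{-\gamma+o(1)}.
\end{equation}

It remains to see that $\dof(G)-L(G)$ is almost never negative. Let $U$ be the
set of vertices of degree below $d$, and suppose that $|E(G)|\ge dn$. Then
$n-|U|\ge d$, as otherwise the degrees would sum to less than $2dn$. So (R1)
gives
\[
r(G)\le d(n-|U|)-\binom{d+1}2+\sum_{v\in U}\deg(v)=r(K_n)-L(G),
\]
that is, $\dof(G)\ge L(G)$. By \eqref{eq:cher} we have
$\P(|E(G)|<dn)=e^{-\Omega(n)}$, and always $\dof(G)-L(G)\ge-dn$. Hence the
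bound $n^{-\gamma+o(1)}$ in \eqref{eq:excess} also holds for the expectation of
the positive part of $\dof(G)-L(G)$. If $\delta(G)\ge d$ and $G$ is not
$d$-rigid, then $\dof(G)-L(G)\ge1$, so Markov's inequality completes the proof.
\end{proof}

\subsection{Deducing the theorems}
Put $k=np$; the case $p=0$ is trivial. By passing to subsequences, we may
assume that either $k=O(\log n)$ or $k=\omega(\log n)$, and that $p$ converges.
Recall that if $k=O(\log n)$, then $\alpha n=(1/2+o(1))k$. If
$k=\omega(\log n)$, then a.a.s.\ $\delta(G)\ge(1-o(1))k$ by
Claim~\ref{clm:deg}(i).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k=\omega(\log n)$, apply Lemma~\ref{lem:dense} with $\eps/2$ in place of
$\eps$, and take a union bound over $d$.

If $k=O(\log n)$, it suffices to consider $1\le d\le(1/2-\eps/4)k$. Let $d_0$
be the least such $d$ with $kI(d/k)<\frac23\log n$, and put $d_0=\infty$ if
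there is none. By Claim~\ref{clm:deg}(ii), a.a.s.\ $\delta(G)<d_0$. So only the
values $d<d_0$ matter. There are $O(\log n)$ of them, and
Lemma~\ref{lem:sparse} applies to each, with $\eps/4$ in place of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
The first assertion follows from Theorem~\ref{thm:main} once we know that
a.a.s.\ $\delta(G)\ge(1-\eps)\alpha n$. For $k=\omega(\log n)$ this holds
because $k\ge\alpha n$. For $k=O(\log n)$ it is Claim~\ref{clm:deg}(i) with
$x=1/2-\eps/4$, because $k\ge C_*\log n$ and $C_*I(x)>1$.

For the second assertion, let $d=\beta n$ with $(1+\eps)\alpha\le\beta<1$. Then
$1-\alpha\ge\eps/2$, and
\[
\frac{dn-\binom{d+1}2}{n^2}-\frac p2
=(\beta-\alpha)\Big(1-\frac{\alpha+\beta}2\Big)-\frac{\beta}{2n}
\ge\frac{\eps^2p}8-\frac1{2n}.
\]
Since $np\to\infty$ and a.a.s.\ $|E(G)|=(1+o(1))pn^2/2$, the graph a.a.s.\ has
too few edges to be $d$-rigid for any such $d$.
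\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
Let $p<(1-\eps)p_c$. Choose a fixed $0<x<1/2$ with $(1-\eps)C_*I(x)<1$. By
Claim~\ref{clm:deg}(ii), a.a.s.\ $\delta(G)<xk\le2x\,\alpha n$. So $G$ is
a.a.s.\ $\delta(G)$-rigid by Theorem~\ref{thm:main}.

Next let $p>(1+\eps)p_c$, with $p$ bounded away from $1$. By
Theorem~\ref{thm:edges}, it suffices to show that a.a.s.\
$\delta(G)\ge(1+\eta)\alpha n$ for some fixed $\eta>0$. For $k=O(\log n)$, use
Claim~\ref{clm:deg}(i) with a fixed $1/2<x<1$ such that $(1+\eps)C_*I(x)>1$.
For $k=\omega(\log n)$, use $k=(1+\sqrt{1-p})\,\alpha n$.

Finally, suppose that $y:=\sqrt{1-p}\to0$ and $t:=ny/2\to\infty$. The
complement of $G$ a.a.s.\ has $(2+o(1))t^2$ edges. Its maximum degree $\Delta$
satisfies $\P(\Delta\ge t)\le n(2ey)^t$. This tends to $0$, since either
$y\le n^{-1/2}$ or $t\ge\sqrt n/2$. So a.a.s.\ the complement has more than
$\binom{\Delta+1}2$ edges. For $d=\delta(G)=n-1-\Delta$, this says that
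\[
|E(G)|<\binom n2-\binom{\Delta+1}2=dn-\binom{d+1}2,
\]
and $G$ is not $d$-rigid.
\end{proof}

\section{Remarks and open problems}\label{sec:open}
\begin{enumerate}
\item The proofs use the rank function only through (R1), (R2) and the matroid
axioms. Both properties hold in every abstract $d$-rigidity matroid
(see~\cite{GSS}). Hence Theorems~\ref{thm:delta}--\ref{thm:main} hold in all
such matroids, which answers a question in~\cite{PP}.

\item Lemma~\ref{lem:dense} is not asymptotic, so $\eps$ may tend to $0$. For
$p=\omega(\log n/n)$, it shows that $G(n,p)$ is a.a.s.\ $d$-rigid for some
$d=\alpha n-O(\sqrt{np\log n})$. Peled and Peleg conjecture more: above $p_c$,
a.a.s.\ $G$ is $d$-rigid exactly when $|E(G)|\ge dn-\binom{d+1}2$. We do not
prove this.

\item Lemma~\ref{lem:local} holds for every graph, but Lemma~\ref{lem:inter}
relies on the independence of the edges. Is there a similar deformation for
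random regular graphs, or for spectral expanders? For these, the largest
dimension of rigidity is known up to a constant factor~\cite{KLM2,KLM3}.
\end{enumerate}

\end{document}
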